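\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Successor-invariant model-checking by sorting]{Successor-Invariant
  Model-Checking by Lexicographic Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Eickmeyer and Kawarabayashi's theorem that
  successor-invariant first-order formulae can be evaluated in
  fixed-parameter time on structures which exclude a topological
  subgraph. Both the formula and the excluded graph are part of the
  input.

  Earlier proofs first add a spanning walk or a spanning tree of small
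  degree to the structure and then convert it into a successor relation.
  We need neither step. We label each vertex with a word of truncated
  distances and sort the words. A count of prefixes shows that the
  successor relation of the sorted list keeps the structure sparse
  enough for plain first-order model-checking. The argument applies
  unchanged to classes of bounded expansion.

  The result on plain first-order logic to which we reduce is known. We
  include a direct proof of it, so that we rely only on standard facts
  about generalised colouring numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A successor-invariant formula may refer to a directed cycle through all
elements of a finite structure, provided that every such cycle gives it
the same truth value. An algorithm evaluating the formula can therefore
pick the cycle itself, and then faces a model-checking problem for plain
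first-order logic ($\FO$). On sparse structures the latter problem is
fixed-parameter tractable~\cite{DKT13,GKS14}. The difficulty is to pick
a cycle which leaves the structure sparse. An arbitrary one will not do:
with a prescribed successor relation, model-checking is
$\mathrm{AW}[*]$-hard already on star forests~\cite[Sec.~3]{E+20}.

\subsection*{Walks and Spanning Trees}

After results for planar graphs~\cite{EKS12} and excluded
minors~\cite{EKK13}, Eickmeyer and Kawarabayashi~\cite{EK16} solved the
problem for excluded topological subgraphs. They decompose the graph by
Grohe and Marx's structure theorem~\cite{GM15}, construct a walk in each
part, join the walks, and interpret a successor relation in the result
using a lemma of~\cite{EKK13}. A second proof, by Kreutzer et
al.~\cite{KPRS16}, needs the structure theorem only in its analysis.

The simplest proof known to us, and the closest to ours, is that of van
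den Heuvel et al.~\cite{H+17}, presented again in~\cite{E+20}. It covers
all classes of bounded expansion and has four steps:
\begin{enumerate}
\item Compute a vertex order with small generalised colouring numbers.
\item From the elimination tree of this order, construct a spanning tree
  of maximum degree three whose addition keeps the admissibility small.
\item Convert the tree into a successor relation, either by the
  interpretation lemma of~\cite{EKK13} or through a Hamiltonian path in
  its cube.
\item Apply a model-checking algorithm for plain $\FO$.
\end{enumerate}

\subsection*{Sorting}

We keep the first and last steps, which do not concern successor
relations, and replace the other two by one lexicographic sort. For each
vertex $v$ we record the distances from $v$ in the graph induced on $v$
and the later vertices, truncated at some radius. Each vertex thereby
receives a word with one letter for each $v$, and we sort the vertices
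by these words. The vertices close to $v$ have boundedly many prefixes
up to position $v$, so the distance from $v$ changes only boundedly
often along the sorted list. All other successor edges preserve this
distance, and so do not help to reach anything new from $v$.
Section~\ref{sec:sorting} carries this out. It involves no tree, no
spanning walk and no interpretation, and the graph need not be
connected. The price is a larger bound on the admissibility than
in~\cite{H+17}, which affects only the dependence of the running time on
the parameter.

Two ideas are taken from~\cite{H+17}: to control a single radius chosen
from the formula, and to measure the effect of the new edges by
admissibility. Our words consist of distances to weakly reachable
vertices, which are familiar as vertex labels (see e.g.~\cite{EHK22}).
The aim of a spanning path which rarely enters or leaves each of a given
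family of sets goes back to Welzl~\cite{Welzl88}. As far as we know, the
observation that sorting these labels yields a suitable successor
relation is new.

\section{Preliminaries and Notation}
\label{sec:prelim}

We write $[k]$ for $\{1,\ldots,k\}$, and $n$ for the number of elements
of the graph or structure at hand. Constants hidden in $O$-notation are
absolute, and computable bounds are taken to be nondecreasing.

\subsection{Graphs}

Graphs are finite and simple, and the length of a walk is its number of
edges. A graph $H$ is a \emph{topological subgraph} of $G$ if some
subgraph of $G$ is isomorphic to a subdivision of $H$. For a binary
relation $S$ on $V(G)$, the graph $G+S$ arises by adding the edge $uv$
for each $(u,v)\in S$ with $u\neq v$.

\subsubsection*{Weak Reachability}

Let $<$ be a linear order on $V(G)$ and let $r\geq 1$. By $W_r(u)$ we
denote the set of all $v$ such that some walk of length at most $r$ from
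$u$ to $v$ has no vertex smaller than $v$. In particular $u\in W_r(u)$.
The \emph{weak $r$-colouring number} of the order is
$\wcol_r(G,<):=\max_u |W_r(u)|$. Concatenating walks shows that
\begin{align}
  v,w\in W_r(u)\text{ and }w\leq v
    &\quad\Longrightarrow\quad w\in W_{2r}(v), \label{eq:fork}\\
  v\in W_r(u)\text{ and }w\in W_s(v)
    &\quad\Longrightarrow\quad w\in W_{r+s}(u). \label{eq:chain}
\end{align}

\subsubsection*{Admissibility}

An \emph{$r$-fan} at $v$ is a set of paths of length at most $r$ which
start in $v$ and are otherwise disjoint, such that each path ends in a
vertex smaller than $v$ and has all its inner vertices larger than $v$.
The \emph{$r$-admissibility} $\adm_r(G,<)$ is the largest size of an
$r$-fan at any vertex, and $\adm_r(G)$ is its minimum over all orders.
We use the following standard facts.

\begin{lemma}[{\cite{KY03} and \cite[Sec.~3]{Dvorak13}}]
  \label{lem:adm}
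  Let $G$ be a graph and $r\geq 1$.
  \begin{itemize}
  \item[(a)] Every order satisfies
    $\wcol_r(G,<)\leq\bigl(\adm_r(G,<)^r+1\bigr)^r$.
  \item[(b)] An order with $\adm_r(G,<)\leq r\cdot\adm_r(G)$ can be
    computed, by a greedy algorithm, in time $r\cdot n^{O(1)}$.
  \end{itemize}
\end{lemma}

\begin{lemma}[\cite{GKRSS18}]
  \label{lem:top}
  If some graph on $h$ vertices is not a topological subgraph of $G$,
  then $\adm_r(G)=O(rh^6)$.
\end{lemma}

In detail, Theorem~3.1 of~\cite{GKRSS18} gives $\adm_r(G)\leq 6rd^3$
whenever $d\geq 1$ bounds the ratio of edges to vertices in all
topological subgraphs of $G$, and one may take $d=O(h^2)$
by~\cite[Thm.~7.2.1]{Diestel}. None of these results uses a structure
theorem.

\subsection{Logics}

Structures are finite, nonempty and relational, and their relations are
given as lists of tuples. The \emph{Gaifman graph} of a structure $A$
has the universe $V(A)$ as its vertex set and joins two distinct
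elements if they occur in a common tuple. As in~\cite{EK16}, a
\emph{successor relation} on $V(A)$ is a relation
\[
  \{(u_1,u_2),\ldots,(u_{n-1},u_n),(u_n,u_1)\},
\]
where $u_1,\ldots,u_n$ enumerates $V(A)$. A formula
$\varphi\in\FO[\sigma\cup\{\suc\}]$ is \emph{successor-invariant} if,
for each $\sigma$-structure $A$, its truth value in $(A,S)$ is the same
for all successor relations $S$. This common value defines
$A\models\varphi$.

We speak of sentences only, since the values of free variables can be
marked by unary relations without changing the Gaifman graph. Relations
which do not occur in $\varphi$ are ignored. All entries of a tuple of
$A$ lie in $W_1(z)$, where $z$ is its largest entry under any order of
the Gaifman graph $G$. A $k$-ary relation thus has at most
$\wcol_1(G,<)^k\cdot n$ tuples, and the input can be read within the
time bounds below.

\section{Model-Checking for Successor-Invariant Formulae}
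\label{sec:main}

Our goal is the main theorem of~\cite{EK16}:

\begin{theorem}[Eickmeyer and Kawarabayashi]
  \label{thm:main}
  There are a computable function $f$ and a single algorithm which,
  given a graph $H$, a structure $A$ over any relational vocabulary
  $\sigma$ whose Gaifman graph excludes $H$ as a topological subgraph,
  and a successor-invariant $\varphi\in\FO[\sigma\cup\{\suc\}]$, decides
  whether $A\models\varphi$ in time
  \[
    f(|V(H)|+|\varphi|)\cdot |V(A)|^{O(1)}.
  \]
\end{theorem}

We derive it from two lemmas. The first provides the successor relation,
and the second is about plain $\FO$.

\begin{lemma}
  \label{lem:sort}
  Given a graph $G$, a linear order $<$ on $V(G)$ and $r\geq 1$, one can
  compute in time $(n+r)^{O(1)}$ a successor relation $S$ on $V(G)$ such
  that
  \[
    \adm_r(G+S,<)\leq c+2(r+1)^c,
    \qquad\text{where }c:=\wcol_{2r}(G,<).
  \]
\end{lemma}

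\begin{lemma}
  \label{lem:fo}
  There is a computable function $g$ for which the following holds.
  Given an $\FO$-sentence $\varphi$ of quantifier rank $q$, a structure
  $B$ with Gaifman graph $G$, and a linear order $<$ on $V(B)$, one can
  decide whether $B\models\varphi$ in time
  $g\bigl(|\varphi|,\wcol_r(G,<)\bigr)\cdot n^{O(1)}$, where
  $r:=3^{q+1}$.
\end{lemma}

Lemma~\ref{lem:sort} is proved in Section~\ref{sec:sorting}.
Lemma~\ref{lem:fo} is the single-radius form of the theorem of
Dvo\v{r}\'ak et al.~\cite{DKT13} on which the proof of van den Heuvel et
al.\ also rests. It is Theorem~7 of~\cite{H+17}, stated there for a
fixed vocabulary, with linear running time, some computable radius
$r(\varphi)$, and the strong colouring number (which is at most the weak
one). As it is only derived in outline there, we prove it in
Section~\ref{sec:fo}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
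  Let $G$ be the Gaifman graph of $A$, let $q$ be the quantifier rank of
  $\varphi$, and put $r:=3^{q+1}$. Call a number \emph{bounded} if it is
  at most a computable function of $|V(H)|+|\varphi|$.

  Using Lemmas~\ref{lem:adm} and~\ref{lem:top} with radius $2r$, compute
  an order $<$ for which $\wcol_{2r}(G,<)$ is bounded. Next compute the
  successor relation $S$ of Lemma~\ref{lem:sort}. Then $\adm_r(G+S,<)$
  is bounded, and by Lemma~\ref{lem:adm}(a) so is $\wcol_r(G+S,<)$.
  Since $G+S$ is the Gaifman graph of $(A,S)$, Lemma~\ref{lem:fo}
  decides whether $(A,S)\models\varphi$ within the required time. By
  invariance, this is equivalent to $A\models\varphi$.
\end{proof}

\section{Successor Relations from Sorting}
\label{sec:sorting}

We turn to Lemma~\ref{lem:sort}. Fix $G=(V,E)$, the order $<$ and the
radius $r$, and let $c=\wcol_{2r}(G,<)$. The sets $W_r$ and $W_{2r}$
refer to $G$ throughout.

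\subsection{Sorting the Vertices}

Let $G_v$ be the subgraph of $G$ induced on $\{u\mid u\geq v\}$. For
$u,v\in V$ put
\[
  \delta_v(u):=
  \begin{cases}
    \min\{r,\dist_{G_v}(v,u)\} & \text{if }u\geq v,\\
    r & \text{if }u<v.
  \end{cases}
\]
Note that $\delta_v(u)<r$ implies $v\in W_r(u)$. The \emph{profile} of
$u$ is the word $(\delta_v(u))_{v\in V}$ over $\{0,\ldots,r\}$, with the
positions $v$ in increasing order. Sort the vertices lexicographically
by their profiles, and let $S$ be the successor relation of the
resulting list. This takes $n$ breadth-first searches and one sort.

\subsection{Counting Jumps}

Fix $v\in V$, and call an edge $uu'$ with $(u,u')\in S$ a \emph{jump} if
$\delta_v(u)\neq\delta_v(u')$. We claim that there are at most
$2(r+1)^c$ jumps.

Group the vertices $u$ into \emph{blocks} according to the prefix
$(\delta_w(u))_{w\leq v}$ of their profile. Each block is an interval of
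the sorted list, so $S$ enters it at most once and leaves it at most
once. The function $\delta_v$ is constant on each block, and we call the
block \emph{near} if this constant is less than $r$. Every jump enters
or leaves a near block.

Let $u$ be in a near block, so that $v\in W_r(u)$. If $w\leq v$ and
$\delta_w(u)<r$, then also $w\in W_r(u)$, and hence $w\in W_{2r}(v)$
by~\eqref{eq:fork}. The prefix of $u$ therefore has the letter $r$ at
all positions outside $W_{2r}(v)$. This set has at most $c$ elements and
does not depend on $u$. So there are at most $(r+1)^c$ near blocks, and
the claim follows.

\subsection{Fans in $G+S$}

Consider an $r$-fan at $v$ in $G+S$. Its paths are edge-disjoint, so at
most $2(r+1)^c$ of them contain a jump. Let $v=x_0,x_1,\ldots,x_\ell$ be
one of the others. Each of its edges belongs to $G$ or has the same
value of $\delta_v$ at both ends. Since $x_0,\ldots,x_{\ell-1}$ lie in
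$G_v$, the value of $\delta_v$ grows by at most one in each step up to
$x_{\ell-1}$. As $\delta_v(v)=0$ and $x_\ell<v$, we get
\[
  \delta_v(x_{\ell-1})\leq \ell-1<r=\delta_v(x_\ell).
\]
The last edge thus changes $\delta_v$ and must belong to $G$. Appending
it to a shortest path from $v$ to $x_{\ell-1}$ in $G_v$ shows that
$x_\ell\in W_r(v)$.

The paths of a fan end in distinct vertices, so at most $|W_r(v)|\leq c$
of them contain no jump. The fan therefore has at most $c+2(r+1)^c$
paths, which proves Lemma~\ref{lem:sort}.\qed

\section{Plain First-Order Logic}
\label{sec:fo}

This section proves Lemma~\ref{lem:fo}. It does not involve successor
relations, and it stands in for the model-checking algorithm which the
earlier proofs cite. We eliminate quantifiers with the help of unary
functions as in~\cite{DKT13}, and treat inequalities by small sets of
witnesses as Kazana and Segoufin do~\cite{KS20}. Letting the functions
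point to weakly reachable vertices makes the radius easy to track.

Fix $\varphi$, $q$, $B$, $G$ and $<$ as in the lemma, and put $V:=V(B)$
and $c:=\wcol_{3^{q+1}}(G,<)$. An \emph{$s$-pointer} is a map
$p\colon V\to V$ with $p(a)\in W_s(a)$ for all $a$, for example the
identity. An \emph{$s$-term} is an expression $p(x)$, with $p$ an
$s$-pointer and $x$ a variable. An \emph{$s$-formula} is a Boolean
combination of truth constants, equations between $s$-terms, and atoms
$x\in P$ with $P\subseteq V$. Pointers and sets are stored as tables and
count as single symbols. Every $s$-formula is an $s'$-formula for
$s'\geq s$. Finally, a relation on $V$ is \emph{$s$-guarded} if for each
of its tuples some set $W_s(b)$ contains all the entries.

\begin{lemma}
  \label{lem:guarded}
  Let $s\leq 3^q$, let $R\subseteq V^k$ be $s$-guarded, and let
  $t_1,\ldots,t_k$ be $s$-terms. Then $R(t_1,\ldots,t_k)$ is equivalent
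  to a $3s$-formula in the same variables.
\end{lemma}

\begin{proof}
  For $k=0$ take a truth constant. Otherwise choose $2s$-pointers
  $p_1,\ldots,p_c$ with $W_{2s}(z)=\{p_1(z),\ldots,p_c(z)\}$ for all
  $z$. For $J=(j_1,\ldots,j_k)\in[c]^k$ let
  $P_J:=\{z\mid(p_{j_1}(z),\ldots,p_{j_k}(z))\in R\}$.
  By~\eqref{eq:fork}, all entries of a tuple of $R$ lie in $W_{2s}(z)$
  for its largest entry $z$. Hence $R(t_1,\ldots,t_k)$ is equivalent to
  \[
    \bigvee_{i\in[k]}\ \bigvee_{J\in[c]^k}
    \Bigl(t_i\in P_J\wedge\bigwedge_{l\in[k]}t_l=p_{j_l}(t_i)\Bigr).
  \]
  If $t_i$ is $p(x)$, then $t_i\in P_J$ means $x\in p^{-1}(P_J)$, and
  $p_{j_l}\circ p$ is a $3s$-pointer by~\eqref{eq:chain}.
\end{proof}

The next lemma is the usual search-tree construction of representative
sets, cf.~\cite{Monien85}.

\begin{lemma}
  \label{lem:witness}
  For $Y\subseteq V$ and maps $g_1,\ldots,g_m\colon V\to V$ there is a
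  set $Y^*\subseteq Y$ of size at most $(m+1)!$, nonempty if $Y$ is,
  such that for all $a_1,\ldots,a_m\in V$: if the system
  $g_j(y)\neq a_j$ $(j\in[m])$ has a solution in $Y$, then it has one in
  $Y^*$.
\end{lemma}

\begin{proof}
  We use induction on $m$ and may assume that there is some $b\in Y$.
  For $j\in[m]$ apply the induction hypothesis to
  $Y_j:=\{y\in Y\mid g_j(y)\neq g_j(b)\}$ with the $j$th map omitted.
  The set $Y^*:=\{b\}\cup\bigcup_j Y_j^*$ has at most
  $1+m\cdot m!\leq(m+1)!$ elements. If $b$ is not a solution, then
  $a_j=g_j(b)$ for some $j$. The solutions in $Y$ are then exactly the
  elements of $Y_j$ which satisfy the other $m-1$ inequalities, and if
  there is one, then there is one in $Y_j^*$.
\end{proof}

\begin{lemma}
  \label{lem:exists}
  If $s\leq 3^q$ and $\psi$ is an $s$-formula, then $\exists y\,\psi$ is
  equivalent to a $3s$-formula which uses only free variables of
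  $\exists y\,\psi$.
\end{lemma}

\begin{proof}
  Write $\psi$ in disjunctive normal form and treat each disjunct
  separately. Move the literals without $y$ out of the quantifier, and
  merge those whose only variable is $y$ into one atom $y\in P$. What
  remains is
  \begin{equation}
    \label{eq:exists}
    \exists y\,\Bigl(y\in P\wedge\bigwedge_{i\in[k]}f_i(y)=t_i
      \wedge\bigwedge_{j\in[m]}g_j(y)\neq t'_j\Bigr),
  \end{equation}
  with $s$-pointers $f_i,g_j$ and $s$-terms $t_i,t'_j$ not containing
  $y$. Write $\bar f=(f_1,\ldots,f_k)$, and let $R:=\bar f(P)$ and
  $N:=(m+1)!$. For each $\bar z\in R$ apply Lemma~\ref{lem:witness} to
  $Y=\{b\in P\mid\bar f(b)=\bar z\}$, and list $Y^*$ as
  $b_1(\bar z),\ldots,b_N(\bar z)$, allowing repetitions. For $l\in[N]$
  and $j\in[m]$ put
  \[
    R_{l,j}:=\bigl\{\bigl(\bar z,g_j(b_l(\bar z))\bigr)\bigm|
      \bar z\in R\bigr\}.
  \]
  When $R(\bar t\,)$ holds, $\neg R_{l,j}(\bar t,t'_j)$ says that
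  $g_j(b_l(\bar t\,))\neq t'_j$. So~\eqref{eq:exists} is equivalent to
  \[
    R(\bar t\,)\wedge\bigvee_{l\in[N]}\ \bigwedge_{j\in[m]}
      \neg R_{l,j}(\bar t,t'_j).
  \]
  The entries of $\bar z$ and the element $g_j(b_l(\bar z))$ all lie in
  $W_s(b_l(\bar z))$. Thus $R$ and all $R_{l,j}$ are $s$-guarded, and
  Lemma~\ref{lem:guarded} applies to each atom.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fo}]
  The relations of $B$ are $1$-guarded, so by Lemma~\ref{lem:guarded}
  each atomic formula is equivalent in $B$ to a $3$-formula. Write
  $\forall$ as $\neg\exists\neg$. By induction and
  Lemma~\ref{lem:exists}, each subformula of $\varphi$ of quantifier
  rank $i$ is equivalent to a $3^{i+1}$-formula in its free variables.
  For $\varphi$ itself this is a Boolean combination of truth constants,
  which we evaluate.

  All constructions above are explicit. The sizes of the formulae, and
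  the number of sets, pointers and relations built, are bounded by a
  computable function of $|\varphi|$ and $c$. The sets $W_s(a)$ are
  found by breadth-first search in the graphs $G_v$, and each relation
  built in Lemma~\ref{lem:exists} has at most $n$ tuples. Each table is
  therefore computed in time $n^{O(1)}$, up to a factor computable from
  $|\varphi|$ and $c$.
\end{proof}

\section*{Conclusion and Further Research}

Sorting the vertices by their distance profiles gives a successor
relation which is good enough for model-checking. The excluded graph $H$
entered only through the bound of Lemma~\ref{lem:top}. On every class of
bounded expansion, $\adm_r$ is bounded by a function of
$r$~\cite{Zhu09}, so the same proof gives the tractability result
of~\cite{H+17} for these classes. The dependence on the formula is
computable whenever that function is.

The argument does not reach nowhere dense classes, where the weak
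colouring numbers may grow with $n$. It would be interesting to know
whether sorting by other labels can be made to work there.

\begin{thebibliography}{99}

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 4th edition, 2012.

\bibitem{Dvorak13}
Z.~Dvo\v{r}\'ak.
\newblock Constant-factor approximation of the domination number in
  sparse graphs.
\newblock {\em European J. Combin.}, 34(5):833--840, 2013.
  arXiv:1110.5190.

\bibitem{DKT13}
Z.~Dvo\v{r}\'ak, D.~Kr\'al', and R.~Thomas.
\newblock Testing first-order properties for subclasses of sparse graphs.
\newblock {\em J. ACM}, 60(5):36, 2013.

\bibitem{E+20}
K.~Eickmeyer, J.~van den Heuvel, K.~Kawarabayashi, S.~Kreutzer,
  P.~Ossona de Mendez, M.~Pilipczuk, D.~A. Quiroz, R.~Rabinovich, and
  S.~Siebertz.
\newblock Model-checking on ordered structures.
\newblock {\em ACM Trans. Comput. Logic}, 21(2), 2020. arXiv:1812.08003.

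\bibitem{EK16}
K.~Eickmeyer and K.~Kawarabayashi.
\newblock Successor-invariant first-order logic on graphs with excluded
  topological subgraphs.
\newblock In {\em CSL}, 2016. arXiv:1605.01198.

\bibitem{EKK13}
K.~Eickmeyer, K.~Kawarabayashi, and S.~Kreutzer.
\newblock Model checking for successor-invariant first-order logic on
  minor-closed graph classes.
\newblock In {\em LICS}, pages 134--142, 2013.

\bibitem{EKS12}
V.~Engelmann, S.~Kreutzer, and S.~Siebertz.
\newblock First-order and monadic second-order model-checking on ordered
  structures.
\newblock In {\em LICS}, pages 275--284, 2012.

\bibitem{EHK22}
L.~Esperet, N.~Harms, and A.~Kupavskii.
\newblock Sketching distances in monotone graph classes.
\newblock arXiv:2202.09253, 2022.

\bibitem{GKRSS18}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos.
\newblock Coloring and covering nowhere dense graphs.
\newblock {\em SIAM J. Discrete Math.}, 32(4):2467--2481, 2018.
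  arXiv:1602.05926.

\bibitem{GKS14}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
\newblock Deciding first-order properties of nowhere dense graphs.
\newblock In {\em STOC}, pages 89--98, 2014.

\bibitem{GM15}
M.~Grohe and D.~Marx.
\newblock Structure theorem and isomorphism test for graphs with excluded
  topological subgraphs.
\newblock {\em SIAM J. Comput.}, 44(1):114--159, 2015.

\bibitem{H+17}
J.~van den Heuvel, S.~Kreutzer, M.~Pilipczuk, D.~A. Quiroz,
  R.~Rabinovich, and S.~Siebertz.
\newblock Model-checking for successor-invariant first-order formulas on
  graph classes of bounded expansion.
\newblock In {\em LICS}, 2017. Numbering as in arXiv:1701.08516.

\bibitem{KS20}
W.~Kazana and L.~Segoufin.
\newblock First-order queries on classes of structures with bounded
  expansion.
\newblock {\em Log. Methods Comput. Sci.}, 16(1):25:1--25:26, 2020.

\bibitem{KY03}
H.~A. Kierstead and D.~Yang.
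\newblock Orderings on graphs and game coloring number.
\newblock {\em Order}, 20:255--264, 2003.

\bibitem{KPRS16}
S.~Kreutzer, M.~Pilipczuk, R.~Rabinovich, and S.~Siebertz.
\newblock The generalised colouring numbers on classes of bounded
  expansion.
\newblock In {\em MFCS}, 2016. arXiv:1606.08972.

\bibitem{Monien85}
B.~Monien.
\newblock How to find long paths efficiently.
\newblock {\em Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{Welzl88}
E.~Welzl.
\newblock Partition trees for triangle counting and other range searching
  problems.
\newblock In {\em Symposium on Computational Geometry}, pages 23--33,
  1988.

\bibitem{Zhu09}
X.~Zhu.
\newblock Colouring graphs with bounded generalized colouring number.
\newblock {\em Discrete Math.}, 309:5562--5568, 2009.

\end{thebibliography}

\end{document}
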